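# Optimal bounds on T-matrix poles from the trace of the K matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Breit-Wigner masses and widths contained in the trace of the $K$ matrix are shown to determine a region that holds the $T$-matrix poles, and the number of poles in each of its components. For a constant background of arbitrary size the region is exact. If each width is at most $2/\pi$ times the distance to the nearest other mass, the two kinds of poles correspond one to one, for any number of levels and channels. The constant $2/\pi$ is optimal, and so are the accompanying bounds on pole masses, widths and residues. Energy dependence of the background enters these bounds through a single parameter.

## 1. Introduction

Comparing a baryon resonance with theory requires parameters that can be read from a partial-wave analysis without ambiguity. Two sets are in use: Breit-Wigner parameters, and the complex poles and residues of the $T$ matrix. Ceci, Švarc, Zauner, Manley and Capstick [1] obtained Breit-Wigner masses and widths from the real poles of $\mathrm{Tr}\,K$ without fitting a background. They noted that their procedure does not carry over to $T$, where the background survives. Workman, Arndt and Paris [2] then showed that $K$-matrix poles move when a background phase is added, and found $T$-matrix poles with no $K$-matrix pole nearby. A recent study reproduced the same two $T$-matrix poles with two, one or no bare poles [3].

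Poles are therefore usually found by analytic continuation, using Laurent-Pietarinen expansions [4], Padé approximants [5] or Nevanlinna-Pick interpolation [6]. Explicit relations between the two parameter sets are known for single-resonance models [7], for averages over many levels [8], and for equally spaced levels with equal couplings, the "picket fence" [8,9]. General spectral enclosures rely on operator bounds for the coupling [10], or on decay of its matrix elements at high level number [11]. To our knowledge, it has not been determined what an arbitrary list of Breit-Wigner masses and widths implies about the poles.

In this Letter we answer that question under one explicit condition on the background. We find the region allowed to a pole and count the poles in it (Result 1). We then prove that the picket fence is the worst case among all level spacings and couplings, which gives an optimal criterion for a one-to-one correspondence (Result 2). Finally, we add one real-energy limit to the procedure of Ref. [1] and obtain the pole and its branching fractions with proven errors (Result 3).

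## 2. Multichannel scattering

For $N$ open channels, with $S=I+2iT$, the $K$ matrix is defined by
$$I+iT=(I-iK)^{-1}. \tag{1}$$
It is real and symmetric at physical energies $W$. The method of Ref. [1] supplies masses $M_1<\dots<M_n$, widths $\Gamma_r>0$ and rank-one projectors $\chi^r$. We introduce real vectors $\gamma_r$ by $\gamma_r\gamma_r^T=\Gamma_r\chi^r/2$ and write
$$K=P+B,\qquad P(W)=\sum_{r=1}^n\frac{\gamma_r\gamma_r^T}{M_r-W},\qquad \|\gamma_r\|^2=\frac{\Gamma_r}{2}. \tag{2}$$

The symmetric background $B(W)$ contains everything else, including distant levels and threshold factors. We take it to be analytic in an open set $D$ reached from the physical axis. With $A=I-iB$, the poles of $T$ in $D$ below the axis are the zeros of $\det(A-iP)$. They are counted by the order of the zero, and "pole of $T$" will always mean one of these.

For a matrix, let $\mathrm{Re}\,X=(X+X^\dagger)/2$, and let $\|X\|$ be the operator norm. Our condition on the background is that, for some $\eta>0$,
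$$\mathrm{Re}\,A(W)\ge\eta I\qquad (W\in D,\ \mathrm{Im}\,W\le0). \tag{3}$$
Unitarity gives $\mathrm{Re}\,A=I$ at physical energies. Condition (3) thus restricts the energy dependence of $B$ and leaves its size free. Every constant real $B$ satisfies it with $\eta=1$ and $D=\mathbb C$.

Some such condition is unavoidable. Let $f=\mathrm{Tr}\,P$. Given any non-real $W_0$, choose a real linear polynomial $p$ with $f(W_0)+p(W_0)=-i$. Then $K=\mathrm{diag}(f+p,-p)$ has trace $f$, and $T$ has a pole at $W_0$.

The bounds in the next two sections use only that $A$ is analytic, symmetric and obeys (3).

## 3. The pole region

Put $W=E-iy$ and define
$$f(W)=\sum_r\frac{\Gamma_r/2}{M_r-W},\qquad Y(W)=-\mathrm{Im}\,f(W)=\sum_r\frac{y\,\Gamma_r/2}{|M_r-W|^2}. \tag{4}$$
The set
$$\Omega=\{W:\ y>0,\ Y(W)\ge\eta\}\cup\{M_1,\dots,M_n\} \tag{5}$$
is compact, because $Y$ tends to zero at infinity and at real points other than the masses. Being defined by polynomial inequalities, it has finitely many connected components.

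**Inclusion.** At a pole there is a unit vector $v$ with $(A-iP)v=0$. The Cauchy-Schwarz inequality gives
$$0=\mathrm{Re}\,[v^\dagger(A-iP)v]=v^\dagger(\mathrm{Re}\,A)v-\sum_r\frac{y\,|\gamma_r^Tv|^2}{|M_r-W|^2}\ \ge\ \eta-Y(W). \tag{6}$$
Hence the pole lies in $\Omega$.

**Counting.** We use the standard passage from channel space to level space (see, e.g., Ref. [12]) and the continuity argument of Gershgorin's theorem. Let $\mathsf M=\mathrm{diag}(M_r)$, and let $\gamma$ be the matrix with columns $\gamma_r$. For $0\le\tau\le1$ set
$$\Phi_\tau(W)=\det(\mathsf M-W-i\tau\gamma^TA^{-1}\gamma)=\frac{\det(A-i\tau P)}{\det A}\prod_r(M_r-W). \tag{7}$$
Let $C\subset D$ be a component of $\Omega$. Choose a compact neighborhood of $C$ in $D$ that meets no other component and on which $\mathrm{Re}\,A>0$. There $\Phi_\tau$ is analytic.

Suppose that $\Phi_\tau$ vanishes in this neighborhood for some $\tau>0$. Then for some $u\ne0$,
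$$(\mathsf M-W)u=i\tau\gamma^Tv,\qquad v=A^{-1}\gamma u .$$
If $v$ were zero, $u$ would have a single nonzero entry, and $\gamma u=0$ would contradict $\Gamma_r>0$. Multiplying by $u^\dagger$ and taking the imaginary part therefore gives
$$y\|u\|^2=\tau\,v^\dagger(\mathrm{Re}\,A)v>0 .$$
Equation (6), applied to $\tau P$, now gives $\tau Y\ge\eta$, so the zero lies in $C$.

No zero can reach the boundary of the neighborhood. By the argument principle, the number of zeros is independent of $\tau$. At $\tau=0$ they are the masses in $C$, and at $\tau=1$ they are the poles of $T$ in $C$.

**Attainment.** Let $\eta=1$ and let $W_0\in\Omega$ be non-real, so that $f(W_0)=p-i(1+q)$ with $p$ real and $q\ge0$. For any real $c$, take
$$K=\begin{pmatrix}f+\alpha&\beta\\ \beta&c-\alpha\end{pmatrix},\qquad \alpha=\frac{qc-p}{1+q},\qquad \beta^2=q\,[1+(c-\alpha)^2]. \tag{8}$$
The background is constant and $\mathrm{Tr}\,K=f+c$. Inversion gives
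$$[(I-iK)^{-1}]_{11}=\frac{i}{f(W)-f(W_0)} .$$
Thus $T$ has a pole at $W_0$, and the pole is multiple if $f'(W_0)=0$. Adding rows and columns of zeros extends the example to any $N\ge2$.

**Components with one mass.** Return to general $\eta$. For a non-real $W_0\in\Omega$, the constant scalar $A=if(W_0)$ obeys (3), and $A-if$ vanishes at $W_0$. By the counting argument, the component $C$ containing $W_0$ holds at least one mass, and at least two if $f'(W_0)=0$.

Conversely, $\Omega$ is the preimage under $f$ of the closed disc $\{\mathrm{Im}\,w\le-\eta\}\cup\{\infty\}$ on the Riemann sphere. The poles of $f$ are simple. If $f'$ has no zero in $C$, then $f$ is a local homeomorphism from the compact connected set $C$ to this disc, and hence a covering. The disc is simply connected, so the covering is one to one and $C$ holds one mass. We have proved the following.

> **Result 1.** Under condition (3), every pole of $T$ in $D$ lies in $\Omega$. Each component of $\Omega$ contained in $D$ holds exactly as many poles as Breit-Wigner masses. This number is one if and only if $f'$ has no zero in the component.
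>
> For constant backgrounds and $N\ge2$ the region is exact: each non-real point of $\Omega$ is a pole for some $K$ with the prescribed trace. A component with two or more masses holds a multiple pole for some such $K$.

For two levels, the values of $f$ at the zeros of $f'$ are $-(\sqrt{\Gamma_1}\pm i\sqrt{\Gamma_2})^2/[2(M_2-M_1)]$. Adding levels only enlarges $\Omega$. Two masses therefore share a component whenever
$$\sqrt{\Gamma_r\Gamma_s}\ge\eta\,|M_r-M_s|, \tag{9}$$
and for $n=2$ only then.

## 4. Breit-Wigner widths and level spacings

For $n\ge2$, define the nearest-neighbor distances and an overlap parameter by
$$d_r=\min_{s\ne r}|M_s-M_r|,\qquad \kappa=\max_r\frac{\pi\Gamma_r}{2d_r},\qquad \xi=\frac\kappa\eta . \tag{10}$$
Fix $W$ with $y>0$, and put $t_s=M_s-E$ and $\phi(t)=y/(t^2+y^2)$. Then
$$Y\le\frac\kappa\pi\sum_s d_s\,\phi(t_s).$$

We shall bound this sum by its value for equal spacing. In the limit $W\to M_r$, our bound reduces to an inequality of Preissmann and Shan for $\sum_{s\ne r}d_s/(M_s-M_r)^2$ [13]. Shan's proof uses convexity of the kernel. The Lorentzian $\phi$ is not convex, so a different argument is needed.

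**Two monotone sums.** With $w=(t+iy)/d$ and $\psi$ the digamma function, let
$$U(t,d)=d\sum_{k\ge1}\phi(t+kd)=\mathrm{Im}\,\psi(1+w),\qquad V(t,d)=d\,\phi(t)+U(t,d)=\mathrm{Im}\,\psi(w). \tag{11}$$
We claim that
$$\begin{aligned}d\,\partial_dU&=-\mathrm{Im}\,[w\psi'(1+w)]\le0&&(t\ge-d/2),\\ d\,\partial_dV&=-\mathrm{Im}\,[w\psi'(w)]\ge0&&(t\ge0).\end{aligned} \tag{12}$$
The two imaginary parts are harmonic in the upper quadrants $\mathrm{Re}\,w>-\frac12$ and $\mathrm{Re}\,w>0$, respectively. They vanish on the real edges. They also vanish at infinity, where both brackets tend to 1.

On the vertical edges, with $\sigma>0$, the reflection formula $\psi'(z)+\psi'(1-z)=\pi^2/\sin^2\pi z$ gives
$$\mathrm{Im}\,[w\psi'(1+w)]_{w=-1/2+i\sigma}=\frac{\pi^2\sigma}{2\cosh^2\pi\sigma}-\frac12\,\mathrm{Im}\sum_{k\ge0}\frac1{(k+\frac12+i\sigma)^2}>0,$$
$$\mathrm{Im}\,[w\psi'(w)]_{w=i\sigma}=-\frac1{2\sigma}-\frac{\pi^2\sigma}{2\sinh^2\pi\sigma}<0 .$$
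At the corner $w=0$, the imaginary part of $w\psi'(w)=1/w+w\psi'(1+w)$ has upper limit at most zero. The maximum principle proves (12).

**The spacing inequality.** Whenever $t_r\ge-d_r/2$,
$$\sum_{s>r}d_s\,\phi(t_s)\le U(t_r,d_r). \tag{13}$$
This is trivial for $r=n$, and we proceed downward. The gap $\Delta=M_{r+1}-M_r$ is at least as large as both $d_r$ and $d_{r+1}$, so $t_{r+1}>0$. The induction hypothesis and (12) give
$$\sum_{s>r}d_s\,\phi(t_s)\le V(t_{r+1},d_{r+1})\le V(t_{r+1},\Delta)=U(t_r,\Delta)\le U(t_r,d_r),$$
which proves (13). Reflecting the energy axis bounds the sum over $s<r$ by $U(-t_r,d_r)$ when $t_r\le d_r/2$.

Introduce the local variable
$$\zeta=a+ib=\frac{\pi(M_r-W)}{d_r}.$$
In the strip $|a|\le\pi/2$ both bounds apply. The partial fraction expansion of the cotangent then yields
$$Y(W)\le-\kappa\,\mathrm{Im}\cot\zeta=\frac{\kappa\sinh2b}{\cosh2b-\cos2a}. \tag{14}$$

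Now let $W$ lie outside all these strips. If $M_r$ is the first mass to the right of $E$, then $t_r>d_r/2$. By (13),
$$\sum_{s\ge r}d_s\,\phi(t_s)\le V(t_r,d_r)\le V(d_r/2,d_r)=\frac\pi2\tanh\frac{\pi y}{d_r}<\frac\pi2 .$$
The masses to the left also contribute less than $\pi/2$, so $Y<\kappa$.

**Masses and widths.** Suppose that $\xi\le1$. Then $\Omega$ is contained in the union of the closed sets
$$L_r:\qquad |a|\le\frac\pi2,\qquad b\ge0,\qquad \cos2a\ge\cosh2b-\xi\sinh2b . \tag{15}$$
The right side of the last inequality is at least $\sqrt{1-\xi^2}$, and the left side is at most 1. Hence
$$|2a|\le\arcsin\xi,\qquad \tanh b\le\xi .$$
In particular $|E-M_r|\le d_r/4$ on $L_r$, so these sets are disjoint. The component $C_r$ containing $M_r$ holds no other mass. If $C_r\subset D$, it holds one simple pole $W_r$.

**Residues.** Near this pole, $T\simeq R/(W_r-W)$. Since the zero of the determinant is simple, $R$ has rank one, and by symmetry $R=zz^T$. The symmetric matrix $J=\bar z\bar z^T/\|z\|^2$ satisfies
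$$\|J\|=1,\qquad \mathrm{Tr}(JR)=\|z\|^2=\sum_j|R_{jj}| .$$

Assume that $\xi<1$ and that $D$ contains the half-strip $|a|\le\pi/2$, $b\ge0$. For complex $|\lambda|<1$, put
$$A_\lambda=A+(\eta-\kappa)\left[(I+\lambda J)(I-\lambda J)^{-1}-I\right].$$
This matrix obeys (3) with $\eta$ replaced by $\kappa+(\eta-\kappa)\frac{1-|\lambda|}{1+|\lambda|}$, which exceeds $\kappa$. Thus $\det(A_\lambda-iP)$ has exactly one zero $W(\lambda)$ in the half-strip. The zero is simple, and hence analytic in $\lambda$.

At $\lambda=0$ we have
$$\partial_\lambda\ln\det(A_\lambda-iP)=2(\eta-\kappa)\,\mathrm{Tr}[J(I+iT)].$$
Comparing residues at $W_r$ gives $W'(0)=2i(\eta-\kappa)\|z\|^2$.

By (6) and (14), the function $h(\lambda)=i\cot\zeta(\lambda)-1$ has positive real part in the unit disc. The Schwarz lemma then gives $|h'(0)|\le2\,\mathrm{Re}\,h(0)$. Since $2|\sin\zeta|^2=\cosh2b-\cos2a$, this reads
$$\frac{2\pi(\eta-\kappa)}{d_r}\,\|z\|^2\le\cos2a-e^{-2b}\le1-\frac{1-\xi}{1+\xi}=\frac{2\kappa}{\eta+\kappa}.$$

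**Optimality.** Let $\eta=1$. Take masses $M+sd$ with $|s|\le m$, all of width $2\kappa d/\pi$. As $m\to\infty$, the difference $f-\kappa\cot\zeta$ tends to zero uniformly on bounded sets.

- For $\kappa\le1$, every interior point of (15) eventually lies in $\Omega$. It is then a pole of the example (8).
- For $\kappa<1$, take one channel and $B=0$. By Hurwitz's theorem the central pole tends to $\zeta=i\,\mathrm{artanh}\,\kappa$. Its residue satisfies $|R|=1/|f'|\to\kappa d/[\pi(1-\kappa^2)]$.
- For $\kappa>1$, choose $b_0$ with $\kappa\tanh b_0>1$. Follow the path that descends from $M$ to $b=b_0$, runs horizontally, and rises to $M+d$. The limit of $Y$ is at least $\kappa\tanh b_0$ along it. For large $m$ the two masses share a component, and Result 1 produces a multiple pole.

We collect these conclusions.

> **Result 2.** Assume (3) and $\kappa\le\eta$, that is, $\Gamma_s\le(2/\pi)\,\eta\,d_s$ for every $s$. Then each component $C_r\subset D$ holds exactly one pole $W_r$ of $T$. It is simple, lies in $L_r$, and obeys
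> $$|\mathrm{Re}\,W_r-M_r|\le\frac{d_r}{2\pi}\arcsin\frac\kappa\eta,\qquad -2\,\mathrm{Im}\,W_r\le\frac{d_r}{\pi}\ln\frac{\eta+\kappa}{\eta-\kappa}. \tag{16}$$
> If $\kappa<\eta$ and $D$ contains the half-strip $|E-M_r|\le d_r/2$, $y\ge0$, then also
> $$\sum_j|R_{jj}|\le\frac{\kappa\,d_r}{\pi(\eta^2-\kappa^2)}. \tag{17}$$
> For constant backgrounds ($\eta=1$) these are all the poles. In that case no bound in (16) or (17) can be lowered uniformly in $n$. If $2/\pi$ is replaced by any larger number, two poles can coalesce.

## 5. Extraction procedure

Results 1 and 2 use only masses and widths. A much smaller error is possible if the finite part of $K$ at $M_r$ is kept as well.

Let $C_r\subset D$ hold the single mass $M_r$, and define
$$K_r(W)=K(W)-\frac{\gamma_r\gamma_r^T}{M_r-W},\qquad Z(W)=I-iK_r(W),\qquad Z_0=Z(M_r).$$
Unitarity gives $\mathrm{Re}\,Z_0=I$, so $\|Z_0^{-1}\|\le1$. Suppose that $\|Z(W)-Z_0\|\le\varepsilon<1$ on $C_r$. Then $Z$ is invertible there. With $v=Z^{-1}\gamma_r$, the familiar one-level formula [14] reads
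$$I+iT=Z^{-1}+\frac{i\,vv^T}{M_r-W-i\gamma_r^Tv}. \tag{18}$$

Evaluating $v$ at the pole, we have $W_r=M_r-i\gamma_r^Tv$ and $R\propto vv^T$. We define the pole branching fractions as
$$x_j=\frac{|R_{jj}|}{\sum_k|R_{kk}|}=\frac{|v_j|^2}{\|v\|^2}.$$
Replacing $v$ by $v_0=Z_0^{-1}\gamma_r$ gives estimates that involve only real energies:
$$W_r^0=M_r-\frac i2\,\Gamma_r\,\mathrm{Tr}\,[\chi^rZ_0^{-1}],\qquad x_j^0=\frac{|v_{0j}|^2}{\|v_0\|^2}. \tag{19}$$

Their errors follow from three identities, in which $Z=Z(W_r)$:
$$v-v_0=Z_0^{-1}(Z_0-Z)v,\qquad \gamma_r^T(v-v_0)=v_0^T(Z_0-Z)v,\qquad -\mathrm{Im}\,W_r^0=\|v_0\|^2 .$$
The first gives $\|v-v_0\|\le\varepsilon\|v\|$. Thus $\|v\|\le\|v_0\|/(1-\varepsilon)$, and the angle $\theta$ between the complex lines through $v$ and $v_0$ satisfies $\sin\theta\le\varepsilon$. The second gives $|W_r-W_r^0|\le\varepsilon\|v_0\|\|v\|$.

For the fractions, the Cauchy-Schwarz inequality gives
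$$\frac12\sum_j|x_j-x_j^0|\le\Big[1-\Big(\sum_j\sqrt{x_jx_j^0}\Big)^2\Big]^{1/2}\le\sin\theta .$$

It remains to bound $\varepsilon$ when $\xi<1$. Dividing (13) and its reflection by $y$, we find on $L_r$
$$Q(W)\equiv\sum_{s\ne r}\frac{\Gamma_s/2}{|M_s-W|^2}\le\frac{\pi\kappa}{d_r}\sum_{k\ne0}\frac1{(a+k\pi)^2}.$$
This holds at $W=M_r$ by continuity. The last sum is even and convex in $a$. It equals $1/3$ at $a=0$ and is at most $2-16/\pi^2$ for $|a|\le\pi/4$.

On $L_r$ we also have $|\tan\zeta|\le\xi$, so the arctangent series gives $|\zeta|\le\mathrm{artanh}\,\xi$. By the Cauchy-Schwarz inequality, the other levels contribute to $\|Z(W)-Z_0\|$ at most
$$|W-M_r|\sqrt{Q(W)Q(M_r)}\le\sqrt{\tfrac13\left(2-\tfrac{16}{\pi^2}\right)}\;\kappa\,\mathrm{artanh}\,\xi<0.36\,\kappa\,\mathrm{artanh}\,\xi .$$

> **Result 3.** If $C_r\subset D$ holds one mass and $\varepsilon<1$, the estimates (19) satisfy
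> $$|W_r-W_r^0|\le\frac{\varepsilon}{1-\varepsilon}\,|\mathrm{Im}\,W_r^0|,\qquad \frac12\sum_j|x_j-x_j^0|\le\varepsilon . \tag{20}$$
> When $\kappa<\eta$, one may take
> $$\varepsilon=0.36\,\kappa\,\mathrm{artanh}\frac\kappa\eta+\max_{W\in C_r}\|B(W)-B(M_r)\|. \tag{21}$$

For a constant background, the relative error in (20) is $0.36\,\kappa^2+O(\kappa^4)$, whatever the size of $B$. The order is optimal: the infinite one-channel picket fence has relative error $\kappa^{-1}\mathrm{artanh}\,\kappa-1=\kappa^2/3+O(\kappa^4)$.

The complete procedure is as follows.

1. Obtain $M_r$, $\Gamma_r$ and $\chi^r$ from the real poles of $K$, as in Ref. [1].
2. Choose $D$ and $\eta$ for which (3) holds.
3. If $\kappa\le\eta$, apply Result 2. Otherwise find the components of (5) and count the masses in each.
4. For a component in $D$ with one mass, take the additional limit
$$K_r(M_r)=\lim_{W\to M_r}\left[K(W)-\frac{\Gamma_r\chi^r/2}{M_r-W}\right].$$
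5. If $\varepsilon<1$, quote (19) with the errors (20).

## 6. Results and discussions

At $\eta=1$, the width bound in (16) is the Moldauer-Simonius expression [8], and $\kappa=1$ is the critical coupling of the one-channel picket fence [9]. The first was known as a mean value and the second as a property of a solvable model. Result 2 shows that they govern each individual pole, for irregular spacings, arbitrary coupling directions and any constant background.

A norm estimate cannot give this. For $B=0$ the poles are the eigenvalues of $\mathsf M-i\gamma^T\gamma$. For $n$ equal levels in one channel, the usual condition $\|\gamma^T\gamma\|<d/2$ requires $\Gamma<d/n$. Result 2 allows $\Gamma\le2d/\pi$ for every $n$.

As an illustration we use Table 1 of Ref. [1]. The following statements hold for any $K$ matrix with the listed poles and a constant background. We have not evaluated $\eta$ for the analysis behind that table.

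In $S_{11}$ the pairs $(M,\Gamma)$ are $(1543,165)$, $(1680,233)$ and $(2054,1926)$ MeV. The geometric means of adjacent widths are 196 and 670 MeV, while the gaps are 137 and 374 MeV. By (9), all three masses share one component. There are exactly three poles, but the masses and widths alone do not assign them to individual Breit-Wigner states.

In $D_{13}$ the pairs are $(1515,121)$, $(1818,126)$ and $(2359,1216)$ MeV. Here $\kappa>1$, but Result 1 still isolates the lowest state. In the rectangle $|E-1515|\le45$ MeV, $0\le y\le80$ MeV, the two upper levels contribute to $Y$ at most
$$\frac{63\cdot80}{258^2+80^2}+\frac{608\cdot80}{799^2+80^2}<0.145 .$$
The part of $\Omega$ in this rectangle therefore lies in a disc of diameter $60.5/0.855<71$ MeV, tangent to the axis at 1515 MeV. The disc reaches neither the sides nor the bottom of the rectangle. It holds exactly one pole, with mass within 36 MeV of 1515 MeV and width below 142 MeV.

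These results are consistent with the counterexamples of Refs. [2,3]. If a pole of $T$ lies outside $\Omega$, then by (6) the background must be singular there or violate (3).

Condition (3) is the main limitation of the method. It concerns complex energies, so it must be checked within an analysis or adopted as an assumption. Optimality has been proved only for constant backgrounds, and nothing is asserted about sheets on which (3) fails.

## 7. Conclusions

Under condition (3), the pole part of $\mathrm{Tr}\,K$ both locates and counts the poles of $T$. For constant backgrounds, its imaginary part gives the exact region available to a pole.

The two kinds of poles then correspond one to one whenever $\Gamma_r\le2d_r/\pi$ for all levels. The constant $2/\pi$ is optimal, as are the bounds on mass shifts, widths and residues. One further limit at each Breit-Wigner mass gives the pole and its branching fractions with an error of second order in the overlap, uniformly in the number of channels and the size of the constant background.
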